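\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the energy scaling law for a minimal ridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a sheet of thickness $\sigma$, clamped to a frame that is
bent through an angle $2\alpha$, in geometrically linear
F\"oppl--von K\'arm\'an theory. We give a short proof of
Venkataramani's bounds of order $\alpha^{7/3}\sigma^{5/3}L^{1/3}$ for
its energy. The lower bound, with explicit constants, follows from one
identity and the Cauchy--Schwarz inequality. The upper bound comes from
one ansatz that fits all compatible frames without boundary layers. We
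also show that the upper bound needs an additional term in each of two
extreme regimes, and that with these terms it is sharp.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Most of the elastic energy of a crumpled sheet is believed to reside in
its ridges \cite{LGLMW,Witten}. Scaling arguments \cite{LGLMW} and a
boundary layer analysis \cite{Lob} predict that a ridge of length $2L$
and bending angle $2\alpha$, in a sheet of thickness $\sigma$, has width
of order $\ell=(\sigma/\alpha)^{1/3}L^{2/3}$ and energy of order
$\alpha^{7/3}\sigma^{5/3}L^{1/3}$.

Venkataramani \cite{V1,V2} made this rigorous for the \emph{minimal
ridge}, a strip clamped to a bent frame, in F\"oppl--von K\'arm\'an
(FvK) theory. The main result of \cite{V2} (Theorems 4.2, 5.3 and 5.7
there) bounds the minimum energy from below and above in terms of
\begin{equation}\label{eq:E}
\E=\min\left(\alpha^{7/3}\sigma^{5/3}L^{1/3},\
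\alpha^2\sigma^2\frac{L}{a}\right),
\end{equation}
where $a$ is the scale on which the corners of the frame are rounded.
Conti and Maggi \cite{CM} later proved the lower bound for a single fold
in the geometrically nonlinear setting, and an upper bound for general
folding patterns. Ridge constructions in FvK theory also appear in
\cite{BK,GO}. To our knowledge, these later constructions do not address
arbitrary prescribed profiles at the two ends of the ridge.

The purpose of this paper is to give a shorter proof of both bounds. In
\cite{V2} the lower bound is reached by estimating the stretching energy
by a negative power of the bending energy, with error terms from the
corners and separate arguments for small and large $a$. We instead test
the jump in slope against a function that is constant across the
corners, so that their shape never enters. The upper bound in \cite{V2}
joins a self-similar core, whose width is patched together from three
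regimes, to two boundary layers and a strained far field. We instead
satisfy the two constraints on each cross-section exactly, by explicit
formulas, and use one formula for the width. No lemma from earlier work
is assumed.

One correction is needed. Theorem 5.7 of \cite{V2} asserts the upper
bound $C\E$ for all $a$, although its proof treats particular scaling
regimes. In this generality the assertion is false. It fails for
exponentially sharp corners, and for unequal corners with $a\gg\ell$. We
prove it wherever it holds, and find the correct scaling in the
remaining cases.

The paper is arranged as follows. Sec.~\ref{sec:setup} states the
problem. The lower bound is proved in Sec.~\ref{sec:lower} and the upper
bound in Sec.~\ref{sec:upper}. Sec.~\ref{sec:sharp}, which is not needed
for either proof, justifies the correction just described.
Sec.~\ref{sec:discussion} contains closing remarks.

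\section{The variational problem} \label{sec:setup}

\subsection{The elastic energy}

We use the model of \cite{V2}. The sheet is the rectangle $|x|<L$,
$|y|<L'$, and $\Omega^\pm$ are its halves $\pm y>0$. Each half is
described in coordinates adapted to its own asymptotic plane, by an
in-plane position $u,v\in H^1(\Omega^\pm)$ and a deflection
$w\in H^2(\Omega^\pm)$. \emph{Derivatives are always taken on each half
separately}, and we write $[g]=g(x,0+)-g(x,0-)$. The strains are
\[
\gamma_{xx}=u_x-1+\tfrac12w_x^2,\quad
\gamma_{xy}=\tfrac12(u_y+v_x+w_xw_y),\quad
\gamma_{yy}=v_y-1+\tfrac12w_y^2,
\]
and the energy is
\[
\I=\iint\Big(\gamma_{xx}^2+2\gamma_{xy}^2+\gamma_{yy}^2
+\frac{\sigma^2}{2}\big(w_{xx}^2+2w_{xy}^2+w_{yy}^2\big)\Big)\,dx\,dy .
\]

\subsection{Boundary and matching conditions}

The halves are joined by
\begin{equation}\label{eq:match}
[u]=[w]=0,\qquad [w_y]=2\alpha,\qquad [v]=-2\alpha\,w(x,0).
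\end{equation}
A \emph{profile} is a continuous, compactly supported function $f(\eta)$
on $\R$ that is smooth on each closed half-line and has
$f'(0+)-f'(0-)=2$. Its \emph{shift} is
\[
S(f)=-2f(0)-\frac12\int (f')^2\,d\eta .
\]
The frame is given by a length $a>0$ and two profiles $f_1,f_2$ with
\[
\operatorname{supp}f_i\subset[-K,K],\qquad \int (f_i'')^2\,d\eta\le2,
\qquad S(f_1)=S(f_2)=\Delta ,
\]
where $K\ge1$ is fixed. The last condition says that the two sides are
\emph{compatible}. In the notation of \cite{V2}, $f_i=\sqrt2\,\Phi_i$.
The inequality allows the corners to have different curvature scales, of
which $a$ is the smaller. Note that $|f_i|$, $|f_i'|$ and $|\Delta|$ are
bounded in terms of $K$.

Let $\delta=\alpha^2a\Delta$. On the sides $x=-L$ (with $i=1$) and $x=L$
(with $i=2$) we impose the no-stretch conditions
\begin{equation}\label{eq:bc}
u=x,\qquad w=\alpha af_i(y/a),\qquad
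v=y\pm\frac\delta2+\frac12\int_y^{\pm\infty}w_y^2\,dz .
\end{equation}
In such formulas $\pm$ is the sign of $y$, and the integrand is
evaluated at $(x,z)$. On $|y|=L'$ we impose $u=x$, $v=y\pm\delta/2$ and
$w=0$. A configuration that satisfies these conditions and
\eqref{eq:match} is \emph{admissible}, and $\I^*$ is the infimum of $\I$
over admissible configurations.

\subsection{Length scales}

With $h=\sigma/\alpha$ we have $\ell=h^{1/3}L^{2/3}$, and
\begin{equation}\label{eq:scales}
\E=\frac{\alpha^2\sigma^2L}{\max(a,\ell)},\qquad
\frac{\alpha^4\ell^5}{L^3}=\frac{\alpha^2\sigma^2L}{\ell}.
\end{equation}
The setting of \cite{V2} is $Ka\ll L\lesssim L'$ and $h\ll L$. We need
only
\begin{equation}\label{eq:standing}
\max(a,\ell)\le L,\qquad L'\ge\Lambda\max(a,\ell),
\end{equation}
where $\Lambda\ge\max(5,2K)$ depends only on $K$ and is fixed in
Sec.~\ref{sec:upper}. Constants denoted by $C$ also depend only on $K$.

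\section{Lower Bound} \label{sec:lower}

Since $u=x$ on both sides of the frame, for almost every $y$ we have
\begin{equation}\label{eq:tension}
\int_{-L}^Lw_x^2\,dx=2\int_{-L}^L\gamma_{xx}\,dx .
\end{equation}
This is also the starting point of \cite{V1,V2}.

\begin{theorem}\label{thm:lower}
Every admissible configuration satisfies
\[
\I\ge\min\left(\frac1{10}\,\alpha^{7/3}\sigma^{5/3}L^{1/3},\
\frac1{4K}\,\alpha^2\sigma^2\frac La\right).
\]
\end{theorem}

\begin{proof}
Let $r=\max(2Ka,5\ell)\le L'$. The claim is that
$\I\ge\alpha^2\sigma^2L/(2r)$. Let $\varphi(y)$ be the even, piecewise
quadratic $C^1$ function that equals $1$ for $|y|\le r/2$, vanishes for
$|y|\ge r$, and has $|\varphi''|=16/r^2$ in between. For almost every
$x$, two integrations by parts on each side of $y=0$ give
\[
2\alpha=\int w\varphi''\,dy-\int w_{yy}\varphi\,dy .
\]
Integrate this in $x$. The first integrand is supported in
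$T=\{|x|\le L,\ r/2\le|y|\le r\}$, and $w=0$ on the sides $|x|=L$ of
$T$. So we may integrate it by parts in $x$, and
\begin{equation}\label{eq:identity}
4\alpha L=-\iint_Tx\,\varphi''\,w_x-\iint\varphi\,w_{yy}.
\end{equation}
We have $\iint_T(x\varphi'')^2=512L^3/(3r^3)$,
$\iint\varphi^2\le4Lr$ and $\iint w_{yy}^2\le2\I/\sigma^2$. Since
$|T|=2Lr$, Eq.~\eqref{eq:tension} gives
$\iint_Tw_x^2\le(8Lr\I)^{1/2}$. The Cauchy--Schwarz inequality in
\eqref{eq:identity} now yields
\[
4\alpha L\le22\left(\frac{L^7\I}{r^5}\right)^{1/4}
+\frac{(8Lr\I)^{1/2}}{\sigma}.
\]
One of the two terms is at least $2\alpha L$, so
\[
\I\ge\min\left(\frac{\alpha^4r^5}{11^4L^3},\
\frac{\alpha^2\sigma^2L}{2r}\right).
\]
The second entry is the smaller, by \eqref{eq:scales} and
$r^6\ge5^6\ell^6>11^4\ell^6$.
\end{proof}

\begin{remark}
The proof uses only $L'\ge r$, the condition $[w_y]=2\alpha$, and the
conditions $u=x$, $w=0$ on the straight parts of the frame. As in
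\cite[Theorem 4.2]{V2}, the other matching conditions are not needed.
\end{remark}

\section{Upper bounds} \label{sec:upper}

Following \cite{V2}, we look for test solutions with
$\gamma_{xy}=\gamma_{yy}=0$ whose cross-sections have a width $\rho(x)$.
We first find the conditions that this places on $w$, then satisfy them
for a general $\rho$, and finally choose $\rho$.

\subsection{Eliminating the in-plane variables}

\begin{lemma}\label{lem:inplane}
Let $w$ be continuous on $[-L,L]\times\R$, smooth on each closed half,
and zero for $|y|\ge L'$, with $[w_y]=2\alpha$. Suppose that on $|x|=L$
it has the values in \eqref{eq:bc} and $w_x=0$. Suppose also that for
every $x$
\begin{equation}\label{eq:AB}
2\alpha w(x,0)+\frac12\int w_y^2\,dy=-\delta,\qquad
\int y\,w_xw_{yy}\,dy=0 .
\end{equation}
Then $w$ is part of an admissible configuration with
$\gamma_{xy}=\gamma_{yy}=0$ and
\begin{equation}\label{eq:gauss}
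\gamma_{xx}=\int_y^{\pm\infty}(z-y)\,(w_{xy}^2-w_{xx}w_{yy})\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
u=x-\int_y^{\pm\infty}(z-y)\,w_xw_{yy}\,dz,\qquad
v=y\pm\frac\delta2+\frac12\int_y^{\pm\infty}w_y^2\,dz .
\]
The boundary conditions hold, and the two equations \eqref{eq:AB} say
that $[v]=-2\alpha w$ and $[u]=0$. Clearly $\gamma_{yy}=0$. Also
$u_y+v_x=\int_y^{\pm\infty}(w_xw_y)_y\,dz=-w_xw_y$, so $\gamma_{xy}=0$.
Taylor's formula gives
\[
\tfrac12w_x^2=\int_y^{\pm\infty}(z-y)\,(w_{xy}^2+w_xw_{xyy})\,dz ,
\]
and adding $u_x-1$ gives \eqref{eq:gauss}, which is an integrated form
of the linearized Gauss equation.
\end{proof}

\subsection{Test solutions of variable width}

In the next lemma, $\lambda(x)$ is the length over which the
cross-section changes appreciably.

\begin{lemma}\label{lem:width}
Let $\rho,\lambda$ be smooth functions on $[-L,L]$ with
$\rho(\pm L)=a$, $\rho'(\pm L)=0$, $\rho\le2\max(a,\ell)$ and
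\[
a\le\rho\le\lambda\le2L,\qquad |\rho'|\le2\rho/\lambda,\qquad
|\rho''|\le20\rho/\lambda^2 .
\]
Then
\begin{equation}\label{eq:reduced}
\I^*\le C\int_{-L}^L\left(\frac{\alpha^4\rho^5}{\lambda^4}
+\frac{\alpha^2\sigma^2}{\rho}\right)dx .
\end{equation}
\end{lemma}

\begin{proof}
We take $w=\alpha\rho(x)F(x,\eta)$ with $\eta=y/\rho(x)$, where each
$F(x,\cdot)$ is a profile. Primes on profiles denote
$\eta$-derivatives. For a profile $f$, the function $f-\eta f'$ is
continuous at $0$ and has derivative $-\eta f''$. Hence
\begin{equation}\label{eq:free}
\int\eta f''\,d\eta=0,\qquad\int\eta\,(f-\eta f')f''\,d\eta=0 .
\end{equation}
Write $B(f,g)=\int\eta fg''\,d\eta$. We have $w_{yy}=\alpha F''/\rho$
and $w_x=\alpha\rho F_x+\alpha\rho'(F-\eta F')$. By \eqref{eq:free}, the
conditions \eqref{eq:AB} therefore become
\begin{equation}\label{eq:AB2}
S(F)=a\Delta/\rho,\qquad B(F_x,F)=0 .
\end{equation}
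We interpolate linearly between $f_1$ and $f_2$, and correct these two
conditions in turn. All auxiliary bump functions depend only on $K$.

\smallskip
\emph{Step 1: the second condition.} Fix smooth functions $g_o,g_e$
with compact support in $K<|\eta|<2K$. Take $g_o$ odd with
$\int_0^\infty g_o=1/4$, and $g_e$ even and equal to $|\eta|$ near the
support of $g_o$. Then $B(g_e,g_e)=B(g_o,g_o)=0$ by parity, and
\[
B(g_o,g_e)=0,\qquad B(g_e,g_o)=2\int_0^\infty\eta^2g_o''\,d\eta=1 .
\]
Let $s,p$ be fixed smooth functions of $x/L$ such that $s=0$ for
$x\le-L/2$, $s=1$ for $x\ge L/2$, $p=x/L$ for $|x|\le L/2$, and $p=0$
near $|x|=L$. Set
\[
P=(1-s)f_1+sf_2,\qquad q=-L\,B(P_x,P),\qquad G=P+p\,g_e+q\,g_o .
\]
The bumps vanish on the support of $P$, so
$B(G_x,G)=B(P_x,P)+p'q$. This is zero, because $p'=1/L$ for
$|x|\le L/2$ and $P_x=0$ elsewhere. Near $x=-L$ we have $G=f_1$, and
near $x=L$ we have $G=f_2$.

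\smallskip
\emph{Step 2: the first condition.} Let $N(x)=S(G)-a\Delta/\rho$. Since
$\rho\ge a$, we have $|N|\le M$ for some $M=M(K)$. By dilating a cutoff
function, choose an even $b\in C_c^\infty(-R,R)$, with $R=R(K)$, such
that $b=1$ on $[-2K,2K]$ and $\beta=\int(b')^2\le1/M$. Set
\[
F=G+t\,b,\qquad t(x)=\frac2\beta\left(\sqrt{1+\beta N/2}-1\right).
\]
Since $b=1$ on the support of $G$,
\[
S(F)=S(G)-2t-\tfrac12\beta t^2=S(G)-N=a\Delta/\rho .
\]
The second condition is undisturbed: $B(b,G)=0$ by \eqref{eq:free},
$B(G_x,b)=0$ because $b''$ vanishes on $[-2K,2K]$, and $B(b,b)=0$ by
parity. Thus \eqref{eq:AB2} holds. At $|x|=L$ we have $N=N'=0$, so
$t=t'=0$, $F=f_i$ and $w_x=0$. Finally, $w$ vanishes for
$|y|\ge R\rho$, and $R\rho\le L'$ if we take $\Lambda=\max(5,2R)$ in
\eqref{eq:standing}. So Lemma~\ref{lem:inplane} applies.

\smallskip
\emph{Step 3: the energy.} For $j\le2$, the $j$th derivatives of $s$,
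$p$, $q$ and $a/\rho$ are at most $C\lambda^{-j}$ in absolute value. The
same then holds for $N$, and for $t$ because $1+\beta N/2\ge1/2$. Hence
$\partial_x^jF$ and its first two $\eta$-derivatives have
$L^2(d\eta)$ norm at most $C\lambda^{-j}$. Inserting this in
\begin{align*}
w_{yy}/\alpha&=F''/\rho,\qquad\qquad
w_{xy}/\alpha=F_x'-(\rho'/\rho)\,\eta F'',\\
w_{xx}/\alpha&=\rho F_{xx}+2\rho'(F_x-\eta F_x')+\rho''(F-\eta F')
+(\rho'^2/\rho)\,\eta^2F''
\end{align*}
gives
\[
\int(\partial_x^j\partial_y^{2-j}w)^2\,dy
\le\frac{C\alpha^2}{\rho}\Big(\frac\rho\lambda\Big)^{2j},
\qquad j=0,1,2 .
\]
As $\rho\le\lambda$, the bending energy of a cross-section is at most
$C\alpha^2\sigma^2/\rho$. By \eqref{eq:gauss} and the Cauchy--Schwarz
inequality, $|\gamma_{xx}|\le C\alpha^2\rho^2/\lambda^2$, and
$\gamma_{xx}=0$ for $|y|>R\rho$. This proves \eqref{eq:reduced}.
\end{proof}

\begin{remark}
If $f_1=f_2$ and $\Delta=0$, then $F=f_1$ already solves
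\eqref{eq:AB2}, and we recover the self-similar ansatz of \cite{V2}. The
term $p'q$ in Step~1 is the usual device for meeting a nonholonomic
constraint in control theory; compare \cite{Brockett}.
\end{remark}

\subsection{Construction of the upper bound}

The first term in \eqref{eq:reduced} is at most the second when
$\rho\le h^{1/3}\lambda^{2/3}$, and we also need $\rho\le\lambda$. These
are the two width laws of \cite{Lob,V2}. Adding their reciprocals joins
them without cutoffs.

\begin{theorem}\label{thm:upper}
For every compatible frame,
\begin{equation}\label{eq:upper}
\I^*\le C\left(\E+\alpha^2\sigma^2\log^+\frac ha
+\frac{\alpha^4a^5}{L^3}\right).
\end{equation}
The last term can be omitted if $a\le\ell$ or $f_1=f_2$. In particular,
$\I^*\le C\alpha^{7/3}\sigma^{5/3}L^{1/3}$ whenever
$he^{-L/\ell}\le a\le\ell$.
\end{theorem}

\begin{proof}
If $a\ge\ell/2$, apply Lemma~\ref{lem:width} with $\rho=a$ and
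$\lambda=L$.

If $a<\ell/2$, let
$\kappa(\lambda)=\lambda^{-1}+h^{-1/3}\lambda^{-2/3}$. This function is
decreasing, and $\kappa(L)\le2/\ell<1/a<\kappa(a)$. So
$\kappa(\lambda_0)=1/a$ for some $\lambda_0\in(a,L)$. Set
\[
\lambda(x)=\sqrt{\lambda_0^2+(L-x^2/L)^2},\qquad
\rho(x)=1/\kappa(\lambda(x)).
\]
Then $\rho\ge a$, $\rho(\pm L)=a$, $\rho'(\pm L)=0$,
$\rho\le\lambda\le2L$ and $\rho\le h^{1/3}\lambda^{2/3}\le2\ell$. The
required bounds on $\rho'$ and $\rho''$ follow by the chain rule from
\[
|\lambda'|\le2,\qquad|\lambda''|\le4/\lambda,\qquad
|\kappa'|\le\kappa/\lambda,\qquad|\kappa''|\le2\kappa/\lambda^2 .
\]
Since $\lambda\ge\max(a,L-|x|)$, Lemma~\ref{lem:width} gives
\[
\I^*\le C\alpha^2\sigma^2\int_{-L}^L\kappa(\lambda(x))\,dx
\le C\alpha^2\sigma^2\left(2+2\log\frac La+\frac{6L}{\ell}\right).
\]
Now $\log(L/a)=3\log(L/\ell)+\log(h/a)$ and $L/\ell\ge1$, so
\eqref{eq:upper} follows.

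For $a\le\ell$, the last term of \eqref{eq:upper} is at most $\E$ by
\eqref{eq:scales}. For $a>\ell$ and $f_1=f_2$, the cylinder
$w=\alpha af_1(y/a)$ in Lemma~\ref{lem:inplane} has no strain, and its
energy is at most $2\alpha^2\sigma^2L/a=2\E$.
\end{proof}

\begin{remark}
For $f_1=f_2$ this contains \cite[Theorem 5.3]{V2}, which has the same
logarithm and assumes in addition that $\Delta=0$. (For the bound
$C\alpha^2\sigma^2L/a$ stated there, use $\log^+(h/a)\le L/a$.) The
range $he^{-L/\ell}\le a\le\ell$ includes the regimes $a\sim\sigma$ and
$a\sim\sigma^{5/3}L^{-2/3}$, $\sigma\to0$, that are treated in the proof
of \cite[Theorem 5.7]{V2}.
\end{remark}

\section{Sharpness of the upper bound} \label{sec:sharp}

Neither of the additional terms in \eqref{eq:upper} can be removed.

\begin{theorem}\label{thm:sharp}
Every admissible configuration satisfies
\[
\I\ge\frac2\pi\,\alpha^2\sigma^2\log^+\frac{h}{Ka}
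\qquad\text{and}\qquad
\I\ge\frac{\alpha^4a^5}{32L^3}\int(f_2-f_1)^4\,d\eta .
\]
\end{theorem}

\begin{proof}
The first bound is the standard estimate for a boundary vortex. By
\eqref{eq:match}, $\theta=w_y-\alpha\operatorname{sgn}y$ is in $H^1$ of
the whole sheet. It equals $-\alpha\operatorname{sgn}y$ for $x=L$,
$|y|>Ka$. Note that $h\le\ell\le\min(L,L')$. For almost every
$r\in(Ka,h)$, therefore, $\theta$ changes by $2\alpha$ along the half
circle of radius $r$ about $(L,0)$, and the integral of
$|\nabla\theta|^2$ over this arc is at least $4\alpha^2/(\pi r)$.
Integrate in $r$ and use $|\nabla\theta|^2=w_{xy}^2+w_{yy}^2$.

For the second bound, \eqref{eq:tension} and two applications of the
Cauchy--Schwarz inequality give
\[
\int_{-L}^L\gamma_{xx}^2\,dx
\ge\frac1{8L}\left(\int_{-L}^Lw_x^2\,dx\right)^2
\ge\frac{(w(L,y)-w(-L,y))^4}{32L^3},
\]
and we integrate in $y$.
\end{proof}

The first inequality shows that $\I^*/\E\to\infty$ as $a\to0$ with the
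other parameters fixed. The second shows that $\I^*/\E$ grows at least
like $(a/\ell)^6$ when $f_1\ne f_2$ and $a\gg\ell$. Such frames exist:
any profile that is not even is compatible with its mirror image. These
are the two cases in which \cite[Theorem 5.7]{V2} fails as stated.

\section{Discussion} \label{sec:discussion}

Since $\alpha^2\sigma^2\le\E$, Theorems~\ref{thm:lower},
\ref{thm:upper} and \ref{thm:sharp} together show that, for fixed
profiles and throughout the range \eqref{eq:standing},
\[
\I^*\asymp\E+\alpha^2\sigma^2\log^+\frac{\sigma}{\alpha a}
+\frac{\alpha^4a^5}{L^3}\int(f_2-f_1)^4\,d\eta .
\]
The three terms are the cost of the ridge, of the sharp corners, and of
the difference between the two sides. The logarithm was found in
\cite{V2} as an upper bound only.

We have dealt only with the scaling law. The existence of a minimizer
and the pointwise estimates for the width of the ridge in \cite{V2} are
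separate results, which we have neither used nor reproved. Our lower
bound, like those of \cite{V1,V2}, depends on the clamping through
\eqref{eq:tension}. It says nothing about a sheet that is merely
confined to a small volume, for which the corresponding lower bound
remains open \cite{GO,CD}.

\end{document}
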